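\documentclass{amsart}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\El}{El}
\newcommand{\rep}{\mathbf{rep}}
\newcommand{\set}{\mathbf{set}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathsf{P}}
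\newcommand{\II}{\mathsf{I}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\op}{\mathrm{op}}

\title[Finite type for zero-dimensional persistent homology]{The posets and quivers over which zero-dimensional persistent homology is of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bindua, Br\"ustle, and Scoccola proved that only finitely many indecomposable representations of a rooted tree occur as summands of zero-dimensional persistent homology.
We characterize all finite connected posets and quivers with this property: they are the ones whose constant representation is preinjective, or, equivalently, the ones having only finitely many indecomposable representations with non-zero limit.
The property is decidable and does not depend on the field.
This answers, for posets and quivers, a question of Bauer, Botnan, Oppermann, and Steen.
We also show that every poset with this property reduces to a rooted tree through a derived equivalence defined at the level of sets, and that a poset is of finite representation type exactly when both it and its opposite have the property.
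\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $P$ be a finite poset or a finite quiver, and let $\rep(P)$ be its category of finite dimensional representations over a field $\kk$.
Following \cite{BBS}, write $\rep_{H_0}(P)$ for the representations isomorphic to $H_0(X;\kk)$, with $X$ a $P$-indexed diagram of spaces having finitely many path components.
These are the linearizations $\kk[S]$ of the functors $S$ from $P$ to the category $\set$ of finite sets.
We call $P$ \emph{$H_0$-finite} if the category $\add(\rep_{H_0}(P))$ of their direct summands is of finite type, that is, has finitely many indecomposables up to isomorphism.
This paper determines which $P$ are $H_0$-finite.
Table~\ref{table:notions} locates the main definitions.

\subsubsection*{Zero-dimensional persistent homology}
Few posets are of finite representation type \cite{Lo}, which limits the use of indecomposable decompositions in persistence.
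Homology in degree zero, the degree used in clustering, is more constrained.
Bindua, Br\"ustle, and Scoccola \cite[Corollary~C]{BBS} proved that every \emph{rooted tree quiver} (a tree quiver with a single sink) is $H_0$-finite, although most of these quivers are wild.
The indecomposables that occur are the reduced representations of Kinser \cite{Ki}, called reduced rooted tree modules in \cite{BBS}.
Orientation matters: the star with four outgoing arrows is not $H_0$-finite \cite[Example~5.13]{BBP}.

\subsubsection*{The finiteness question}
Bauer, Botnan, Oppermann, and Steen obtained finiteness for rooted trees independently, and asked which indexing categories are $H_0$-finite \cite[Question~1.3(2)]{BBOS}.
They characterized the finite categories for which all summands are indicator representations, treated quivers of types $\widetilde A_n$ and $\widetilde D_4$, and showed that a two-dimensional grid is $H_0$-finite only if it is of finite representation type.
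To our knowledge, no general criterion was known, even for tree quivers.

\subsection{Contributions}
Let $\one=\one_P$ be the constant representation, so that $\lim M=\Hom(\one,M)$.
A \emph{path} is a possibly empty sequence of composable non-zero non-isomorphisms between indecomposables, and a \emph{cycle} is a non-empty path with isomorphic ends.
The \emph{successors} of $M$ are the ends of the paths starting at $M$.
We call an indecomposable \emph{preinjective} if it has finitely many successors up to isomorphism, none of which lies on a cycle.
For acyclic quivers this is the usual notion.
An \emph{essential family} is a non-constant one-parameter family of representations that comes from a diagram of $\Z$-sets (Definition~\ref{def:family}).

\begin{theoremx}\label{thm:A}
Let $P$ be a finite connected poset or a finite connected quiver, and let $\kk$ be any field.
The following are equivalent.
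\begin{enumerate}
\item The category $\add(\rep_{H_0}(P))$ is of finite type.
\item Up to isomorphism, only finitely many indecomposable $M\in\rep(P)$ have $\lim M\neq 0$.
\item Over $\overline\kk$, the constant representation $\one_P$ is preinjective.
\item Over $\overline\kk$, there is no essential family on $P$.
\end{enumerate}
\end{theoremx}

Rooted tree quivers are the connected quivers for which $\one$ is injective.
Our second result says that they account for all instances of $H_0$-finiteness.

\begin{theoremx}\label{thm:B}
Let $\kk$ be algebraically closed, and let $P$ be a finite connected poset with $\one_P$ preinjective.
There exist a rooted tree quiver $R$ with $|P|$ vertices and a right exact functor $F:\rep(P)\to\rep(R)$ such that:
\begin{enumerate}
\item $F$ maps $\rep_{H_0}(P)$ into $\rep_{H_0}(R)$ and induces a derived equivalence;
\item $F$ annihilates only finitely many indecomposables, and is fully faithful on the others.
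\end{enumerate}
In particular, the indecomposables of $\add(\rep_{H_0}(P))$ not annihilated by $F$ map injectively to the reduced rooted tree modules over $R$, and $P$ is $H_0$-finite.
\end{theoremx}

The criterion is effective, and it has a simple form for quivers.

\begin{corollaryx}\label{cor:C}
For finite posets and finite quivers, $H_0$-finiteness is decidable and independent of the field.
A connected quiver $Q$ is $H_0$-finite if and only if it is a tree and $\Phi^{-n}(1,\dots,1)$ has a negative entry for some $n\geq1$, where $\Phi$ is the Coxeter transformation.
If $Q$ is a Euclidean tree quiver with null root $\delta$, this happens if and only if
\[
\sum_{x\in Q_0}\delta_x>\sum_{\alpha\in Q_1}\delta_{s(\alpha)}.
\]
\end{corollaryx}

The last result extends the theorem on grids quoted above to all self-dual posets.

\begin{corollaryx}\label{cor:D}
A finite poset $P$ is of finite representation type if and only if both $P$ and $P^\op$ are $H_0$-finite.
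\end{corollaryx}

Both directions of Theorem~\ref{thm:A} rest on the functor $(WM)_x=\colim_{y\not\geq x}M_y$.
It is given by colimits, so it acts on diagrams of sets, while its derived functor differs from the Auslander--Reiten translation only by shifted copies of $\one$.
This lets us realize by sets the sectional paths that end at $\one$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|}
\hline
Connected functor to sets, poset of elements & Sec.~\ref{sec:reps}\\
Preinjective representation & Secs.~1.2 and \ref{sec:preinj}\\
Family, essential family & Def.~\ref{def:family}\\
The functor $W$ & Def.~\ref{def:W}\\
\hline
\end{tabular}
\medskip
\caption{Where the main notions are introduced.}\label{table:notions}
\end{table}

\subsection{Other related work}
We use \cite[Corollary~C]{BBS} as an input.
Lemma~\ref{lem:family} is a form of the observation in \cite{BBOS} that representations given by monomial matrices with roots of unity as entries lie in $\add(\rep_{H_0}(P))$.
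That paper also studies the reversal of arrows at a source with at most two outgoing arrows, a precursor of our functor $F$.
Lemmas~\ref{lem:coext} and~\ref{lem:tilted} adapt classical arguments on preprojective components and minimal representation-infinite algebras \cite{BL,HV}.
When $\one$ is exceptional, the derived functor of $W$ is, up to shift, the Serre functor followed by a mutation in the sense of \cite{Bo}.

\section{Background}

Until Section~\ref{sec:conclusion}, the field $\kk$ is algebraically closed and $P$ is a finite connected poset.
We regard tree quivers as posets, and write $(-)^*$ for the linear dual.
For basic Auslander--Reiten theory, see \cite{ASS}.

\subsection{Representations and functors to sets}\label{sec:reps}
For a convex subset $C\subseteq P$, let $\one_C$ be the constant representation of $C$ extended by zero.
The indecomposable projectives and injectives are $\PP_x=\one_{P_{\geq x}}$ and $\II_x=\one_{P_{\leq x}}$.
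Thus each $\PP_x$ is a subrepresentation of $\one$, and each $\II_x$ is a quotient of $\one$.
For a downset $D$, we have $\Hom(M,\one_D)^*=\colim_D M$.

The \emph{poset of elements} $\El T$ of $T:P\to\set$ is $\bigsqcup_xT_x$, with $a\leq b$ when a structure map sends $a$ to $b$.
We call $T$ \emph{connected} if $\El T$ is connected; every $T$ is a disjoint union of connected \emph{components}.
The cohomology of a poset is that of its order complex.
The projective resolution of $\kk[T]$ with terms $\bigoplus_{x_0<\dots<x_n}\PP_{x_n}\otimes\kk[T_{x_0}]$ gives
\begin{equation}\label{eq:cohomology}
\Ext^n(\kk[T],\one)\cong H^n(\El T;\kk).
\end{equation}

\begin{lemma}\label{lem:components}
Suppose that $\kk[T]\cong\bigoplus_aZ_a$, with each $Z_a$ indecomposable and $\Hom(Z_a,\one)\neq0$.
Then the $Z_a$ are, up to isomorphism, the linearizations of the components of $T$.
\end{lemma}
\begin{proof}
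By Krull--Schmidt, the linearization of a component is a sum of some of the $Z_a$.
By \eqref{eq:cohomology}, its space of morphisms to $\one$ has dimension one, so the sum has one term.
\end{proof}

\subsection{Derived categories and tilting}
The bounded derived category $D^b(P)$ has a Serre functor $\nu$, the left derived functor of $M\mapsto(\Hom(M,\PP_x)^*)_{x\in P}$.
So $\RHom(Z,\nu Y)\cong\RHom(Y,Z)^*$, the pairing being composition followed by a linear form on $\Hom(Y,\nu Y)$.
An object $Y$ is \emph{exceptional} if $\RHom(Y,Y)=\kk$.
We write $\tau$ for the Auslander--Reiten translation of modules.
We use the following known facts, in which $\Delta$ is a connected acyclic quiver.

\begin{enumerate}
\item[(F1)] \cite{Ha} Tilting objects induce derived equivalences.
Every indecomposable of $D^b(\Delta)$ is a shift of a representation.
The functor $\nu[-1]$ agrees with $\tau$ on non-projective indecomposable representations of $\Delta$.
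The objects $(\nu[-1])^n\PP_i$, for $n\in\Z$ and $i\in\Delta_0$, form a component of the Auslander--Reiten quiver of $D^b(\Delta)$.

\item[(F2)] \cite{R78,R84} If $\Delta$ is not Dynkin, every regular indecomposable belongs to a sequence $U_1,U_2,\dots$ of regular indecomposables, where $U_m$ has quasi-length $m$, with almost split sequences
\[
0\to\tau U_m\to U_{m+1}\oplus\tau U_{m-1}\to U_m\to0\qquad(U_0=0)
\]
in which $U_{m+1}\to U_m$ is onto.
For large $m$, we have $\Ext^1(U_m,U_m)\neq0$ \cite{Ho}; see also \cite{Ke}.

\item[(F3)] An indecomposable module that lies on no cycle is determined among indecomposables by its dimension vector \cite[IX.3.1]{ASS}.
If it is also sincere, it is a summand of a tilting module with hereditary endomorphism algebra (\cite[Addendum to~4.2]{R84}; see also \cite[IX.2.6]{ASS} and its proof).

\item[(F4)] (Liu, Skowro\'nski; \cite[VIII.5.6]{ASS}) A \emph{section} of an Auslander--Reiten component is a connected, acyclic, convex, full subquiver meeting each $\tau$-orbit once.
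If the direct sum $X$ of the modules on a finite section is faithful and $\Hom(X,\tau X)=0$, then $X$ is a tilting module with hereditary endomorphism algebra.
\end{enumerate}

\subsection{Preinjective representations}\label{sec:preinj}
For $M$ indecomposable, let $M\to M^+$ be the minimal left almost split morphism.
For example, $\II_x^+=\one_{P_{<x}}$.

\begin{lemma}\label{lem:preinj}
\begin{enumerate}
\item An indecomposable $M$ is preinjective if and only if all indecomposable summands of $M^+$ are.
\item If all $\II_x$ are preinjective, then the preinjectives form a single Auslander--Reiten component, and each of them has the form $\tau^n\II_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every non-isomorphism from $M$ to an indecomposable factors through $M^+$.
So the ends of the non-empty paths from $M$ are exactly the successors of the summands of $M^+$, which gives (1).
The same factorization and induction on the number of successors show that every successor of a preinjective $M$ lies in the component of $M$.

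For (2), we show that if $M\to N$ is irreducible and $N$ is preinjective, then so is $M$.
We use induction on the number of successors of $N$, and may assume that $M$ is not injective.
There is then an irreducible morphism $N\to\tau^{-1}M$, so $\tau^{-1}M$ is preinjective, with fewer successors than $N$.
The summands of $M^+$ have irreducible morphisms to $\tau^{-1}M$, so they are preinjective by induction, and (1) applies.
Hence the preinjectives form a union of components.
If $M$ is preinjective, then $M,\tau^{-1}M,\dots$ are distinct successors of $M$, so one of them is injective.
Finally, all $\II_x$ lie in one component, since $P$ is connected and $\Hom(\II_y,\II_x)\neq0$ for $x\leq y$.
\end{proof}

\subsection{Families}
\begin{definition}\label{def:family}
A \emph{family} on a poset or quiver is a functor $S$ from it to the category of $\Z$-sets with finitely many orbits.
With $t$ the generator of $\Z$ and $\lambda\in\kk^\times$, let $\kk_\lambda[S]=\kk[S]/(t-\lambda)\kk[S]$.
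The family is \emph{essential} if the representations $\kk_\lambda[S]$ fall into infinitely many isomorphism classes.
\end{definition}

For all but finitely many $\lambda$, the representation $\kk_\lambda[S]$ has a basis indexed by the free orbits, in which all matrix entries are zero or fixed powers of $\lambda$.
Isomorphism classes are constructible in the variety of representations, so each class occurs for a finite or a cofinite set of $\lambda$.

Call a representation by finitely generated free $\kk[t^{\pm1}]$-modules \emph{monomial} if it has bases such that each structure map sends each basis vector to zero or to a power of $t$ times a basis vector.
The elements $0$ and $t^nb$, for $b$ a basis vector, then form a family $S$, and $\kk_\lambda[S]$ is the specialization at $t=\lambda$ whenever $\lambda\neq1$.

\begin{lemma}\label{lem:family}
If $P$ has an essential family, then $P$ is not $H_0$-finite.
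\end{lemma}
\begin{proof}
If $S$ is essential, each isomorphism class occurs for finitely many $\lambda$.
So the roots of unity give infinitely many non-isomorphic $\kk_\lambda[S]$ of bounded dimension, and these have infinitely many non-isomorphic indecomposable summands.
If $\lambda$ has order $n$, then $n$ is invertible in $\kk$, and $\kk_\lambda[S]$ is a summand of $\kk[S/n\Z]\cong\bigoplus_{\zeta^n=1}\kk_\zeta[S]$.
\end{proof}

\begin{lemma}\label{lem:brick}
Let $T:P\to\set$ satisfy $\End(\kk[T])=\kk$ and $H^1(\El T;\Z)\neq0$.
Then $P$ has an essential family.
\end{lemma}
\begin{proof}
The functor $T$ is connected.
Choose an integral $1$-cocycle $c$ on $\El T$ inducing a surjection $H_1(\El T;\Z)\to\Z$.
Let $S_x=T_x\times\Z$, with structure maps $(a,n)\mapsto(b,n+c(a,b))$ for $a\leq b$.
Then $\kk_1[S]=\kk[T]$, and $\lambda\mapsto\kk_\lambda[S]$ is a morphism from $\kk^\times$ to a variety of representations.
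The colimit of $S$ is a point, so $\colim\kk_\lambda[S]\neq0$ only for $\lambda=1$.

If $S$ is not essential, then $\kk_\lambda[S]\cong M$ for a fixed $M$ and almost all $\lambda$.
So $\kk[T]$ lies in the closure of the orbit of $M$, and it is not in the orbit since $\colim M=0$.
Its own orbit therefore has smaller dimension, which gives $\dim\End(\kk[T])>\dim\End(M)\geq1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

\begin{definition}\label{def:W}
For a functor $M$ from $P$ to sets or to vector spaces, let
\[
(WM)_x=\colim_{P\setminus P_{\geq x}}M.
\]
The downsets $P\setminus P_{\geq x}$ increase with $x$, so $WM$ is again a functor on $P$.
\end{definition}

Linearization preserves colimits, so $W\kk[T]=\kk[WT]$.
The functor $W$ is right exact on $\rep(P)$; let $\LL W$ be its left derived functor.

\begin{lemma}\label{lem:W}
Assume that $\one$ is exceptional, and let $Y\in\rep(P)$ satisfy $\RHom(Y,\one)=\kk$.
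\begin{enumerate}
\item There is a triangle $\LL WY\to\one\xrightarrow{g}\nu Y\to$, where $g$ spans the one-dimensional space $\Hom(\one,\nu Y)$.
\item If $Y$ is exceptional and $Z$ is a summand of $\LL WY$, then $\RHom(Z,Z)$ is a summand of $\RHom(Z,\one)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $M$ projective, apply $\Hom(M,-)^*$ to the exact sequences $0\to\PP_x\to\one\to\one_{P\setminus P_{\geq x}}\to0$.
This gives an exact sequence, natural in $M$,
\[
0\to WM\to\one\otimes\Hom(M,\one)^*\to\nu M\to0.
\]
Evaluating on a projective resolution of $Y$ gives the triangle.
Taking $M=\PP_x$ gives $0\to W\PP_x\to\one\to\II_x\to0$, so $\RHom(\one,W\PP_x)=0$, as $\one$ is exceptional.
Hence $\RHom(\one,\LL WY)=0$.
In particular, $\one$ is not a summand of $\LL WY$, so $g\neq0$.
Since $\Hom(\one,\nu Y)\cong\Hom(Y,\one)^*$, this proves (1).

By Serre duality, the composite of a non-zero morphism $Y\to\one$ with $g$ is non-zero.
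If $Y$ is exceptional, then $\RHom(Y,\nu Y)=\kk$, so $\RHom(Y,g)$ is invertible and $\RHom(Y,\LL WY)=0$.
Therefore $\RHom(Z,\nu Y)=\RHom(Y,Z)^*=0$, and the triangle gives $\RHom(Z,\LL WY)\cong\RHom(Z,\one)$.
\end{proof}

Given $T:\Delta^\op\times P\to\set$, write $T_i=T(i,-)$.
For a set-valued functor $S$ on $\Delta$, let $T\times_\Delta S$ be the quotient of $\bigsqcup_iT_i\times S_i$ that identifies $(T_\alpha(a),s)$ with $(a,S_\alpha(s))$ for all arrows $\alpha$.
Then
\begin{equation}\label{eq:tensor}
\kk[T]\otimes_\Delta\kk[S]\cong\kk[T\times_\Delta S],
\end{equation}
and the same holds for tensor products over $P$.

\begin{proposition}\label{prop:slice}
Suppose that an equivalence $D^b(P)\simeq D^b(\Delta')$, with $\Delta'$ an acyclic quiver, sends $\one$ to a preprojective representation.
Then there exist a tree quiver $\Delta$ with a unique source $\sigma$ and the same underlying graph as $\Delta'$, and a functor $T:\Delta^\op\times P\to\set$ with $\kk[T_\sigma]=\one$, such that
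\[
\kk[T]\otimes_\Delta-:\rep(\Delta)\to\rep(P)\quad\text{and}\quad\kk[T]\otimes_P-:\rep(P^\op)\to\rep(\Delta^\op)
\]
induce derived equivalences.
\end{proposition}
\begin{proof}
After composing with a power of $\nu[-1]$, the image of $\one$ is a projective $\PP_\sigma$.
Reflect repeatedly at sources other than $\sigma$, which takes $\PP_\sigma$ to $\PP_\sigma$.
This process stops, since reflections at adjacent vertices alternate and $\sigma$ is never used.
We get an equivalence $E:D^b(P)\to D^b(\Delta)$ with $E\one=\PP_\sigma$, where each vertex of $\Delta$ is the end of a directed path from $\sigma$.
In particular, $\one$ is exceptional, and the objects $Y_i=E^{-1}\PP_i$ satisfy $\Hom(Y_i,\one)\neq0$.

Each $E\II_x$ is indecomposable and receives a non-zero morphism from $\PP_\sigma$, so it lies in degree zero by (F1).
Thus $\RHom(Y_i,\II_x)$ lies in degree zero for all $x$, which means that $Y_i\in\rep(P)$.

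\smallskip\noindent\emph{Objects.}
Let $T_\sigma$ be the one-point functor.
Suppose that $Y_i\cong\kk[T_i]$, with $T_i$ connected.
By \eqref{eq:cohomology}, $\Hom(\PP_i,\PP_\sigma)$ has dimension one, so there is exactly one directed path $\gamma_i$ from $\sigma$ to $i$, and $\RHom(Y_i,\one)=\kk$.
Every directed path ending at $i$ extends back to $\sigma$, so it is a final segment of $\gamma_i$.
Hence the non-zero morphism $\PP_\sigma\to\nu\PP_i=\II_i$ is onto, and its kernel is spanned by the directed paths from $\sigma$ that are not initial segments of $\gamma_i$.
This kernel is $\bigoplus_{\alpha}\PP_{t(\alpha)}$, where $\alpha$ runs over the arrows that start on $\gamma_i$ and do not belong to it.
By Lemma~\ref{lem:W}(1), the object $\LL WY_i$ lies in degree zero and
\begin{equation}\label{eq:WT}
\kk[WT_i]\cong\bigoplus_\alpha Y_{t(\alpha)}.
\end{equation}
By Lemma~\ref{lem:components}, for each arrow $i\to j$ there is a component $T_j$ of $WT_i$ with $\kk[T_j]\cong Y_j$.
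By induction, every vertex is reached from $\sigma$ by exactly one directed path.
So $\Delta$ is a tree, and all $T_j$ are defined.
The summands in \eqref{eq:WT} are then pairwise non-isomorphic.

\smallskip\noindent\emph{Morphisms.}
We construct $T_j\to T_i$ for each arrow $i\to j$, by induction on the length of $\gamma_i$.
For $i=\sigma$ there is a unique choice.
Otherwise, let $p\to i$ be the last arrow of $\gamma_i$, and apply $W$ to $T_i\to T_p$.
The composite $T_j\subseteq WT_i\to WT_p$ lands in one component.
By \eqref{eq:WT}, this component linearizes to $Y_l$, where $l$ is not on $\gamma_p$ but is the target of an arrow starting on $\gamma_p$.
A morphism from a non-empty functor has non-zero linearization, so $\Hom(\PP_j,\PP_l)\neq0$, and $l$ lies on $\gamma_j$.
This forces $l=i$.
So the component is $T_i$, and we have the required morphism.

These morphisms define $T$.
Their composites have non-zero linearizations, so they identify the path category of $\Delta^\op$, after linearization, with the full subcategory on the $Y_i$.
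Now $\bigoplus_iY_i$ is a tilting object of $D^b(P)$, and its dual is a tilting object of $D^b(P^\op)$.
The first functor in the statement sends $\PP_i$ to $Y_i$, and the second is $M\mapsto(\Hom(M,Y_i^*)^*)_i$, so both induce derived equivalences by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The representation $\one_P$ is sincere and lies on no cycle, and so the same holds for its dual $\one_{P^\op}$.
By (F3) and (F1), Proposition~\ref{prop:slice} applies to $P^\op$.
Let $\Delta$ and $T$ be as given there.
Then $R=\Delta^\op$ is a rooted tree quiver, and $F=\kk[T]\otimes_{P^\op}-:\rep(P)\to\rep(R)$ satisfies (1), by \eqref{eq:tensor}.
Comparing Grothendieck groups, $R$ has $|P|$ vertices.

Let $X_i=\kk[T_i]^*\in\rep(P)$, so that $(\LL FM)_i=\RHom(M,X_i)^*$ and $\Hom(\one,X_i)\neq0$.
If $M$ is indecomposable, then $\LL FM$ lies in a single degree, by (F1).
On the $M$ for which this degree is zero, $F=\LL F$ is fully faithful.
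For any other $M$, we have $FM=0$ and $\Ext^n(M,X_i)\neq0$ for some $i$ and some $n\geq1$.
There is then a path from $X_i$ to $M$: for $n=1$, use the middle term of a non-split extension, and for $n>1$, use induction, a summand of the syzygy of $M$, and the projective cover of $M$.
So $M$ is one of the finitely many successors of $\one$.
This proves (2).

By \cite[Corollary~C]{BBS}, the indecomposables of $\add(\rep_{H_0}(R))$ are the reduced rooted tree modules, and there are finitely many of them.
The last assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

The main task is to construct an essential family when $\one$ is not preinjective.
We show that a minimal such poset either has non-zero first cohomology or is derived equivalent to a quiver.
In the second case, we argue according to whether $\one$ becomes regular or preprojective.

\subsection{Minimal posets}

\begin{lemma}\label{lem:coext}
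Assume that $H^1(P;\Z)=0$, and let $z\in P$ be maximal.
If $\one_{P'}$ is preinjective in $\rep(P')$ for each component $P'$ of $P\setminus z$, then $\II_z$ is preinjective in $\rep(P)$.
\end{lemma}
\begin{proof}
The order complex of $P$ is obtained from that of $P\setminus z$ by attaching a cone on $P_{<z}$.
By the Mayer--Vietoris sequence, $H^0(P\setminus z;\Z)\to H^0(P_{<z};\Z)$ is onto.
So for each component $P'$, the non-empty downset $C=P'\cap P_{<z}$ is connected.
The indecomposable $N=\one_C$ is a quotient of $\one_{P'}$, and hence is preinjective in $\rep(P')$.
These $N$ are the summands of $\II_z^+$.
By Lemma~\ref{lem:preinj}(1), it suffices to show that $N$ acquires no new successors in $\rep(P)$.

Let $L$ be a successor of $N$ in $\rep(P')$, and let $f:L\to M$ be non-zero, with $M\in\rep(P)$ indecomposable.
If $M_z=0$, then $M$ is supported on $P'$, as required.
Suppose that $M_z\neq0$.
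If $M'$ is a non-zero summand of $M|_{P'}$, then the map $\colim_CM'\to M_z$ is non-zero, for otherwise $M'$ would be a proper summand of $M$.
In particular, $\Hom(M',N)\neq0$.
Choose $M'$ indecomposable and such that the component $L\to M'$ of $f$ is non-zero.
Since $N$ lies on no cycle in $\rep(P')$, this component is an isomorphism.
So $f(L)$ is itself a summand of $M|_{P'}$.
But $\colim_Cf(L)\to M_z$ is zero because $L_z=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tilted}
Assume that all $\II_x$ are preinjective and that $\one$ is not.
\begin{enumerate}
\item There exist a connected acyclic non-Dynkin quiver $\Delta$ and an equivalence $E:D^b(P)\to D^b(\Delta)$ such that $E\one$ and all $E\PP_x$ lie in $\rep(\Delta)$, and $E\one$ is not preinjective.
\item Infinitely many of the indecomposables $\tau^n\II_x$ have non-zero limit.
\end{enumerate}
\end{lemma}
\begin{proof}
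The component of preinjectives (Lemma~\ref{lem:preinj}) contains no projective, since $\PP_x\subseteq\one$.
Let $\mathcal S$ be the finite set of successors of injectives, and let $\Sigma=\{U\in\mathcal S:\tau U\notin\mathcal S\}$.
As $\mathcal S$ is closed under successors, $\Sigma$ meets each $\tau$-orbit once.
It is convex, because a chain of irreducible morphisms from $N$ to $U\in\Sigma$ translates to one from $\tau N$ to $\tau U\notin\mathcal S$.
It is connected, because on the zigzag of irreducible morphisms between two adjacent orbits, the first two members of $\mathcal S$ lie in $\Sigma$.
So $\Sigma$ is a section, and its direct sum $X$ satisfies $\Hom(X,\tau X)=0$.

A morphism from an indecomposable outside $\mathcal S$ to some $N\in\mathcal S\setminus\Sigma$ factors through $(\tau N)^+$, whose summands lie in $\mathcal S$.
Since $\mathcal S$ is finite and contains no cycle, iterating shows that the morphism factors through $\add X$.
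Applied to the injective envelopes of the $\PP_x$, this shows that $X$ is faithful.
Applied to $\one\to\II_x$, it shows that $\Hom(\one,X)\neq0$.
By (F4) and (F1), $E=\RHom(-,X)^*$ is an equivalence onto $D^b(\Delta)$ for a connected acyclic quiver $\Delta$.
It sends $X$ to the minimal injective cogenerator, and it sends $\one$ and the $\PP_x$ to representations.

For $n\geq0$, there is no non-zero morphism from an injective to $\tau^{n+1}X$, so $\tau^nX$ has projective dimension at most one.
There is also no non-zero morphism from $\tau^nX$ to a projective.
Applying $\nu$ to a minimal projective resolution thus gives $\nu(\tau^nX)[-1]\cong\tau^{n+1}X$.
Hence $E(\tau^nX)\cong(\nu[-1])^nEX$, and every preinjective representation of $\Delta$ is the image of a preinjective representation of $P$.
So $E\one$ is not preinjective, and $\Delta$ is not Dynkin.
Finally,
\[
\Hom(\one,\tau^nX)\cong\Hom(\tau^{-n}E\one,EX)\neq0
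\]
for all $n\geq0$, and no two of the $\tau^nX$ share a summand.
This proves (2).
\end{proof}

\subsection{The regular case}

\begin{proposition}\label{prop:regular}
In the setting of Lemma~\ref{lem:tilted}, if $E\one$ is regular, then $P$ has an essential family.
\end{proposition}
\begin{proof}
Suppose that it has none.
Write $E\one=U_l$ as in (F2), and let $Y_m=E^{-1}U_m$.
We prove the following statement for all $m\geq l$, by induction.
\begin{enumerate}
\item[$(\ast_m)$] We have $Y_m\cong\kk[T]$ for some connected $T$, and $\RHom(Y_m,Y_m)$ is a summand of $\RHom(Y_m,\one)$.
\end{enumerate}
The case $m=l$ is clear.
Assume $(\ast_m)$.
Then $\End(Y_m)=\kk$ by \eqref{eq:cohomology}, so $H=H_1(\El T;\Z)$ is finite by Lemma~\ref{lem:brick}.
For $n\geq2$, we have $H^n(\El T;\kk)\cong\Ext^n(U_m,U_l)=0$.
By universal coefficients, $\Ext_\Z(H,\kk)=0$, and as $H$ is finite this implies $H^1(\El T;\kk)=\Hom_\Z(H,\kk)=0$.
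So $\RHom(Y_m,\one)=\kk$, and $Y_m$ is exceptional.
For $m=l$, this says that $\one$ is exceptional, so Lemma~\ref{lem:W} applies to $Y_m$.

By Lemma~\ref{lem:W}(1), the object $E\,\LL WY_m$ is the middle term of a non-split extension of $U_l$ by $\tau U_m$, and such an extension is unique up to a scalar.
Pasting the bicartesian squares given by the almost split sequences ending at $U_l,\dots,U_m$ yields an exact sequence
\[
0\to\tau U_m\to U_{m+1}\oplus\tau U_{l-1}\to U_l\to0.
\]
It does not split, since $U_{m+1}$ has larger quasi-length than both ends.
So $E\,\LL WY_m\cong U_{m+1}\oplus\tau U_{l-1}$.
As the $E\PP_x$ are representations, we have $\Hom(\PP_x,\LL WY_m[n])=0$ for $n<0$, and therefore $\LL WY_m\cong WY_m\cong\kk[WT]$.
Both $U_{m+1}$ and, if $l>1$, $\tau U_{l-1}$ have non-zero morphisms to $U_l$.
By Lemma~\ref{lem:components}, $Y_{m+1}$ is the linearization of a component of $WT$.
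Together with Lemma~\ref{lem:W}(2), this gives $(\ast_{m+1})$.

We have shown along the way that $U_m$ is exceptional for all $m\geq l$, contrary to (F2).
\end{proof}

\subsection{The preprojective case}

\begin{lemma}\label{lem:corooted}
Every non-Dynkin tree quiver with a unique source has an essential family.
\end{lemma}
\begin{proof}
The quiver contains a Euclidean subtree, which again has a unique source.
Monomial representations extend by zero, so it suffices to give, on this subtree, a monomial representation with infinitely many non-isomorphic specializations.
In each case the representation determines four lines in a plane, three of them fixed and distinct, and their cross-ratio determines $t$.

In type $\widetilde D_n$, at most one of the four leaves is a source.
Put $V=\langle e_1,e_2\rangle$ at the other vertices, with identity maps.
Assign the lines spanned by $e_1$, $e_2$, $e_1-e_2$, $e_1-te_2$ to the leaves, giving the first to the source leaf if there is one.
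Put the assigned line at a source leaf, and the quotient of $V$ by the assigned line at a sink leaf.

In types $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$, put $V=\langle e_1,\dots,e_n\rangle$ at the center, with $n=3,4,6$, respectively.
Read from the center, an arm consists of $r$ inward arrows followed by $p$ outward arrows, and $r>0$ for at most one arm.
A flag $F_1\subset\dots\subset F_{p+r}\subset F_{p+r+1}=V$ gives the representation
\[
V\leftarrow F_{p+r}\leftarrow\dots\leftarrow F_{p+1}\to F_{p+1}/F_1\to\dots\to F_{p+1}/F_p
\]
of the arm, from which the flag is recovered by taking kernels and images.
This representation is monomial if the flag consists of coordinate subspaces.
It is also monomial if $r=0$ and the flag is spanned by initial segments of one of the lists below, since the corresponding quotients only kill basis vectors or identify them up to a power of $t$.

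For a list $A$ of vectors, let $A_d$ be the span of its first $d$ entries.
We use the following three flags, and three subspaces that they determine.
\[
\begin{array}{lll}
\toprule
&\text{flags}&L_1,\ L_2,\ L_3\\
\midrule
\widetilde E_6&(A_1,A_2),\ (B_1,B_2),\ (C_1,C_2)&A_1,\ A_2\cap B_2,\ B_1\\
\widetilde E_7&(A_2),\ (B_1,B_2,B_3),\ (C_1,C_2,C_3)&B_1,\ A_2\cap B_3,\ B_2\cap(A_2+C_1)\\
\widetilde E_8&(A_3),\ (B_2,B_4),\ (C_1,\dots,C_5)&A_3\cap B_4,\ B_2\cap(A_3+C_2),\\
&&B_2\cap(A_3+C_1+(B_4\cap C_3))\\
\bottomrule
\end{array}
\]
In the next table, $i$ stands for $e_i$, $ij$ for $e_i-e_j$, and $ij_t$ for $e_i-te_j$.
The last column gives generators for the images of $L_1,L_2,L_3,C_{n-1}$ in the plane $V/C_{n-2}$.
\[
\begin{array}{lllll}
\toprule
&A&B&C&\text{four lines}\\
\midrule
\widetilde E_6&1,2&23,2&13,12_t&e_1,\ e_2,\ e_1-e_2,\ e_1-te_2\\
\widetilde E_7&3,4&12,2,3&41,32,12_t&e_1-e_2,\ e_2,\ e_1,\ e_1-te_2\\
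\widetilde E_7&3,42&1,2,3&41,32,12_t&e_1,\ e_2,\ e_1-e_2,\ e_1-te_2\\
\widetilde E_8&4,5,6&12,13,1,4&15,26,3,42,12_t&e_2,\ e_1-e_2,\ e_1,\ e_1-te_2\\
\widetilde E_8&3,45,6&1,2,3,4&52,61,41,32,12_t&e_2,\ e_1,\ e_1-e_2,\ e_1-te_2\\
\widetilde E_8&41,52,63&53_t,64,3,42&1,2,3,4,5&e_5+e_6,\ e_5+te_6,\ e_6,\ e_5\\
\bottomrule
\end{array}
\]
Up to symmetry of the diagram, each arm carries a coordinate flag in some row.
So all orientations with a unique source are covered.
\end{proof}

\begin{proposition}\label{prop:preproj}
In the setting of Lemma~\ref{lem:tilted}, if $E\one$ is preprojective, then $P$ has an essential family.
\end{proposition}
\begin{proof}
Each $E\PP_x$ has a non-zero morphism to $E\one$, so it is preprojective too.
Thus $\one$ and all $\PP_x$ lie in one Auslander--Reiten component of $D^b(P)$.
Replace $\Delta$ by the quiver given by Proposition~\ref{prop:slice}, a non-Dynkin tree with a unique source $\sigma$, and let $G=\kk[T]\otimes_\Delta-$.
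Since $G\PP_\sigma=\one$, it follows from (F1) that each $\PP_x$ has the form $\LL G((\nu[-1])^n\PP_j)$ with $n\in\Z$.
For $N\in\rep(\Delta)$ regular,
\[
\RHom(\PP_x,\LL GN)\cong\RHom(\PP_j,\tau^{-n}N)
\]
lies in degree zero.
So $G=\LL G$ on regular representations, and $G$ is fully faithful on them.

Let $S$ be an essential family on $\Delta$ (Lemma~\ref{lem:corooted}).
The $\kk_\lambda[S]$ have infinitely many non-isomorphic indecomposable summands, all of bounded dimension.
By (F3), only finitely many of these are preprojective or preinjective.
So the representations $G\kk_\lambda[S]$ also have infinitely many non-isomorphic indecomposable summands.
By \eqref{eq:tensor} and right exactness, $G\kk_\lambda[S]\cong\kk_\lambda[T\times_\Delta S]$.
Hence the family $T\times_\Delta S$ is essential.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
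\emph{Posets, algebraically closed fields.}
The implication $(3)\Rightarrow(2)$ holds because an indecomposable with non-zero limit is a successor of $\one$.
Theorem~\ref{thm:B} gives $(3)\Rightarrow(1)$, and Lemma~\ref{lem:family} gives $(1)\Rightarrow(4)$.
It remains to show that if (3) fails, then (2) and (4) fail.

Let $D$ be a connected downset of $P$.
Extension by zero from $D$ preserves limits and indecomposability.
An essential family on $D$ extends to one on $P$, by placing a single point at each element outside $D$.
So we may replace $P$ by a minimal connected downset for which (3) fails.

Suppose that $H^1(P;\Z)\neq0$.
Lemma~\ref{lem:brick}, applied to the one-point functor, shows that (4) fails.
With $S$ as in the proof of that lemma, the representation $\kk[S]/(t-1)^n\kk[S]$ has invertible structure maps, and its monodromy group is generated by a unipotent Jordan block of size $n$.
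It is therefore indecomposable with non-zero limit, so (2) fails.

Suppose that $H^1(P;\Z)=0$.
By minimality and Lemma~\ref{lem:coext}, $\II_z$ is preinjective for every maximal $z$.
Every $\II_x$ is a quotient of such an $\II_z$, so Lemma~\ref{lem:tilted} applies.
Its second part shows that (2) fails, and Propositions~\ref{prop:regular} and~\ref{prop:preproj} show that (4) fails.

\smallskip\noindent\emph{Posets, arbitrary fields.}
Non-isomorphic indecomposables $M$ and $M'$ over $\kk$ have no common summand over $\overline\kk$.
Indeed, such a summand would exist over a finite extension, say of degree $d$.
Restricting scalars would give a common summand of $M^d$ and $(M')^d$, contrary to Krull--Schmidt.
Since linearization and limits commute with extension of scalars, (1) and (2) descend from $\overline\kk$ to $\kk$, and (1) ascends from $\kk$ to $\overline\kk$.
Finally, if (3) fails, the indecomposables that we used to violate (2), namely the Jordan block representations and the $\tau^n\II_x$, are defined over the prime field.
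So (2) fails over $\kk$ as well.

\smallskip\noindent\emph{Quivers.}
Tree quivers are posets.
If the quiver is not a tree, choose an arrow on a cycle of the underlying graph.
Let $S$ be $\Z$ at every vertex, with the chosen arrow acting by $+1$ and all others by the identity.
The $\kk_\lambda[S]$ are pairwise non-isomorphic, and the $\kk[S]/(t-1)^n\kk[S]$ are indecomposable with non-zero limit.
So (4) and (2) fail, and then (1) and (3) fail as above.
\end{proof}

\section{Algorithms and examples}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We may work with one connected component, over an algebraically closed field.
Quivers that are not trees were just treated, so let $P$ be a poset.

We recall why the classical knitting procedure lists the dimension vectors of the preinjectives without reference to $\kk$.
Let $\mathcal K_0=\emptyset$, and let $\mathcal K_{n+1}$ be the set of indecomposables $M$ with $M^+\in\add\mathcal K_n$.
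By Lemma~\ref{lem:preinj}(1), the preinjectives form the union of this increasing sequence.
For each $M\in\mathcal K_n$, record its dimension vector, the summands of $M^+$, and $\tau^{-1}M$.
By (F3), these data tell us which members of $\mathcal K_n$ are projective, and which are summands of $\II_x^+=\one_{P_{<x}}$.
So they determine the injectives in $\mathcal K_{n+1}$.
The other members of $\mathcal K_{n+1}$ are the $\tau N$, for $N\in\mathcal K_n$ non-projective, such that
\[
(\tau N)^+\cong\tau(N^+)\oplus\bigoplus_{x\,:\,N\text{ is a summand of }\II_x^+}\II_x
\]
lies in $\add\mathcal K_n$.
This can be read off the data, and the dimension vector of $\tau N$ is that of $(\tau N)^+$ minus that of $N$.
By (F3), $\one$ is preinjective exactly when $(1,\dots,1)$ is eventually listed.
So $H_0$-finiteness is independent of the field.

To decide it, run this procedure in parallel with an enumeration of all families, each of which is given by finite data.
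Whether a family is essential over $\overline{\mathbb Q}$ is decidable by quantifier elimination.
By Theorem~\ref{thm:A}, exactly one of the two searches succeeds.

An indecomposable over a tree quiver is preinjective if and only if some negative power of $\Phi$ takes its dimension vector $d$ to a vector with a negative entry.
In the Euclidean case, this is equivalent to $\langle\delta,d\rangle>0$, where $\langle-,-\rangle$ is the Euler form \cite{R84}.
Taking $d=(1,\dots,1)$ gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Necessity is clear.
For sufficiency, we may assume that $P$ is connected and, by the descent argument above, that $\kk$ is algebraically closed.
By Theorem~\ref{thm:A}, $\one$ and its quotients $\II_x$ are preinjective, so they lie in one Auslander--Reiten component (Lemma~\ref{lem:preinj}).
The same results for $P^\op$ show, after dualizing, that each member of this component is a successor of only finitely many indecomposables.
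Every indecomposable has a non-zero morphism to some $\II_x$, so there are finitely many indecomposables.
\end{proof}

\begin{example}
Consider a star of type $\widetilde D_4$, $\widetilde E_6$, $\widetilde E_7$, or $\widetilde E_8$ whose $i$th arm has $n_i$ arrows, of which $p_i$ point away from the center.
The null root decreases linearly along the arms, so by Corollary~\ref{cor:C} the star is $H_0$-finite if and only if
\[
\sum_i\frac{p_i}{n_i+1}<1.
\]
\end{example}

\begin{example}
Join the roots of two rooted tree quivers by a path with any orientation.
Reflections at sources in the interior of the path take $\one$ to $\one$, and lead to a rooted tree quiver.
So the original quiver, which may be wild and have any number of sinks, is $H_0$-finite.
\end{example}

\begin{example}
Theorem~\ref{thm:A} does not extend to all finite categories, and we make no claim about them.
For the group $(\Z/2)^2$ in characteristic two, condition (1) holds because there are finitely many transitive actions.
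Condition (2) fails because there are infinitely many indecomposables, and each has a non-zero fixed vector.
\end{example}

\begin{thebibliography}{99}

\bibitem{ASS}
I.~Assem, D.~Simson, and A.~Skowro\'nski,
\emph{Elements of the representation theory of associative algebras, Vol.~1},
Cambridge University Press, 2006.

\bibitem{BBOS}
U.~Bauer, M.~B. Botnan, S.~Oppermann, and J.~Steen,
\emph{On the additive image of 0th persistent homology},
arXiv:2501.09132.

\bibitem{BL}
R.~Bautista and F.~Larri\'on,
\emph{Auslander--Reiten quivers for certain algebras of finite representation type},
J. London Math. Soc. (2) 26 (1982).

\bibitem{BBS}
R.~Bindua, T.~Br\"ustle, and L.~Scoccola,
\emph{Decomposing zero-dimensional persistent homology over rooted tree quivers},
arXiv:2411.19319.

\bibitem{Bo}
A.~I. Bondal,
\emph{Representations of associative algebras and coherent sheaves},
Math. USSR-Izv. 34 (1990).

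\bibitem{BBP}
J.~Brodzki, M.~Burfitt, and M.~Pirashvili,
\emph{On the complexity of zero-dimensional multiparameter persistence},
arXiv:2008.11532.

\bibitem{Ha}
D.~Happel,
\emph{Triangulated categories in the representation theory of finite dimensional algebras},
Cambridge University Press, 1988.

\bibitem{HV}
D.~Happel and D.~Vossieck,
\emph{Minimal algebras of infinite representation type with preprojective component},
Manuscripta Math. 42 (1983).

\bibitem{Ho}
M.~Hoshino,
\emph{Modules without self-extensions and Nakayama's conjecture},
Arch. Math. 43 (1984).

\bibitem{Ke}
O.~Kerner,
\emph{Representations of wild quivers},
in Representation theory of algebras and related topics, CMS Conf. Proc. 19, 1996.

\bibitem{Ki}
R.~Kinser,
\emph{Rank functions on rooted tree quivers},
Duke Math. J. 152 (2010).

\bibitem{Lo}
M.~Loupias,
\emph{Indecomposable representations of finite ordered sets},
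in Representations of algebras, Lecture Notes in Math. 488, Springer, 1975.

\bibitem{R78}
C.~M. Ringel,
\emph{Finite dimensional hereditary algebras of wild representation type},
Math. Z. 161 (1978).

\bibitem{R84}
C.~M. Ringel,
\emph{Tame algebras and integral quadratic forms},
Lecture Notes in Math. 1099, Springer, 1984.

\end{thebibliography}

\end{document}
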